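\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bR}{\mathbf R}
\newcommand{\bW}{\mathbf W}
\newcommand{\bb}{\mathbf b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{\textbf{The order of the optimal H\"older exponent\\ for the fractional porous medium flow\\ with exponent $1/2$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caffarelli and V\'azquez proved that bounded nonnegative weak energy solutions of
$u_t=\nabla\cdot(u\nabla(-\Delta)^{-1/2}u)$ in $\ren$ are H\"older continuous, with an unspecified exponent. We show that the best exponent $\alpha_N$ satisfies $e^{-CN}\le\alpha_N\le e^{-cN}$, with absolute constants $C,c>0$. The lower bound holds for every $N\ge2$ and assumes no energy inequality. It follows from the decay of a local entropy along curves in the upper half-space. The upper bound holds for large $N$ and comes from a radial solution, with compactly supported data, that fills a hole. In particular, no H\"older exponent is valid in all dimensions.
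\end{abstract}

\noindent{\bf Keywords and phrases.} Porous medium equation, fractional pressure, optimal H\"older exponent, focusing solutions.

\section{Introduction}

The subject of this paper is the modulus of continuity of nonnegative solutions of
\begin{equation}\label{eq}
u_t=\nabla\cdot(u\,\bR u),\qquad \bR=\nabla(-\Delta)^{-1/2},
\end{equation}
in $\ren\times(0,T)$, $N\ge2$. This is the case $s=1/2$ of the model $u_t=\nabla\cdot(u\nabla(-\Delta)^{-s}u)$, for which Caffarelli and V\'azquez constructed weak solutions in \cite{CV1}; see also \cite{BIK,LMS}. Caffarelli, Soria and V\'azquez \cite{CSV} proved boundedness for all $s\in(0,1)$ and H\"older continuity for $s\neq1/2$. The critical case \eqref{eq} was settled in \cite{CV2}: bounded weak energy solutions with exponentially decaying data are $C^\alpha$ at positive times, for some $\alpha=\alpha(N)>0$. Their De Giorgi method has since been adapted to nonlinear pressure laws \cite{ITV} and to anisotropic kernels \cite{CGPS}. These works give no value for the exponent.

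\medskip
\noindent{\bf The size of the exponent.} The self-similar source solutions of \eqref{eq} are $C^{1/2}$ in every dimension \cite{BIK}. For $N=1$ the equation describes free convolution with the semicircle law, and Biane \cite{Bi} showed that the density is then $C^{1/3}$, with cubic-root cusps where two components of the support merge. Both facts might suggest an exponent independent of $N$. We prove that there is none, and we find the order of the best one.

By a \emph{solution} we mean a function $u\ge0$ that satisfies \eqref{eq} in distributions and
\begin{equation}\label{class}
u\in L^\infty(0,T;L^1\cap L^\infty(\ren))\cap L^2_{\rm loc}(0,T;H^{1/2}(\ren)).
\end{equation}
The weak energy solutions of \cite{CV2} belong to this class, by their first energy inequality. Our results are the following.

\begin{thm}\label{thm1}
There is an absolute constant $C_0$ such that, for all $N\ge2$ and $\alpha=e^{-C_0N}$, every solution with $0\le u\le M$ satisfies
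\begin{equation}\label{holder}
|u(x,t)-u(y,t)|\le C_N\,M\Big(\frac{|x-y|}{Mt}\Big)^{\alpha},\qquad x,y\in\ren,\quad 0<t<T,
\end{equation}
where $C_N$ depends only on $N$. Moreover, $u\in C^\alpha(\ren\times[\tau,T))$ for every $\tau>0$.
\end{thm}

\begin{thm}\label{thm2}
There are absolute constants $c_0>0$ and $N_0$ with the following property. If $N\ge N_0$ and $R$ is large, there is a global radial solution with initial datum $\mathbf 1_{\{1<|x|<R\}}$, a time $T_*>0$, and radii $r(t)>0$ tending to $0$ as $t\uparrow T_*$, such that
\[
u(0,t)=0,\qquad \sup_{|x|\le r(t)}u(x,t)\ge\tfrac14\,r(t)^{\gamma}\qquad(0<t<T_*),
\]
where $\gamma=e^{-c_0N}$. Hence $u$ is not $C^\alpha$ near $(0,T_*)$ for any $\alpha>\gamma$.
\end{thm}

Let $\alpha_N$ be the supremum of the exponents $\alpha$ for which all solutions are locally $C^\alpha$ at positive times. The two theorems give
\[
c_0N\le\log(1/\alpha_N)\le C_0N\qquad\text{for } N\ge N_0 .
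\]
The same bounds hold in the smaller class of \cite{CV2}, which contains our example. We do not determine the exact value of $\alpha_N$.

\medskip
\noindent{\bf Related ideas.} The proof of Theorem \ref{thm1} does not use the regularity results quoted above, but several ingredients have earlier sources. Moving frames that cancel the far field come from \cite{CVas,CSV,CV2}. The alternative between degenerate and nondegenerate points, the logarithmic entropy, and the absorption of the short-range drift by the dissipation come from \cite{CSV,CV2}; for the last device see also \cite{CoV}. The barrier in Section \ref{sec.top} is in the spirit of Silvestre \cite{Si}. Our curves reduce for $N=1$ to the characteristics of the complex Burgers equation \cite{Bi,CC}. The example is suggested by the focusing solutions of Aronson and Graveleau \cite{AG} for the local equation, and it uses a radial counterpart of the integrated equation of \cite{BKM}. For linear elliptic equations, the analogous question on the dependence of the exponent on the ellipticity ratio was recently answered by Guerra \cite{G}.

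\medskip
\noindent{\bf Organization.} Section \ref{sec.prelim} contains the preliminaries and Section \ref{sec.strategy} the plan of the proof. Section \ref{sec.ineq} proves two functional inequalities. The two basic lemmas are in Sections \ref{sec.entropy} and \ref{sec.top}, and Section \ref{sec.iter} combines them to prove Theorem \ref{thm1}. Section \ref{sec.hole} proves Theorem \ref{thm2}. We close with some comments.

\medskip
\noindent{\bf Notations.} The letters $C,c,C_0,C_1,\dots$ denote \emph{absolute} constants, while $C_N$ may depend on $N$. We write $\Lambda=(-\Delta)^{1/2}$ and $\rho(x)=(1+|x|^2)^{1/2}$. The kernel of $\Lambda$ and the Poisson kernel are
\[
K(y)=c_N|y|^{-N-1},\qquad P_z(y)=c_Nz\,(z^2+|y|^2)^{-(N+1)/2},\qquad c_N=2/|\mathbb S^N| .
\]
We also write $P_z$ for the operator $e^{-z\Lambda}$, and $\eta$ for the function $P_1$. Finally,
\[
\Gamma[g](x)=\int|g(x)-g(y)|^2K(x-y)\,dy ,
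\]
so that $2g\Lambda g=\Lambda(g^2)+\Gamma[g]$ for scalar $g$.

\section{Preliminaries. Kernels and basic identities}\label{sec.prelim}

\noindent{\bf Kernels.} We have $\bR g(x)={\rm p.v.}\int yK(y)g(x+y)\,dy$. The measure $K\,dy$ has radial density $\kappa_Nr^{-2}dr$, with $\kappa_N=c_N|\mathbb S^{N-1}|\le\sqrt N$. Since $P_z\le zK$, it follows that
\begin{equation}\label{moment}
\int\eta\,\max(1,|y|)^\gamma dy\le1+2\gamma\sqrt N,\qquad 0<\gamma\le1/2 .
\end{equation}
Directly from the formula for $P_z$,
\begin{gather}
(z/z')^NP_z\le P_{z'}\le(z'/z)P_z\qquad(z\le z'),\label{compare}\\
\Lambda\eta=\big((N+1)\rho^{-2}-1\big)\eta,\qquad|\nabla\eta|\le(N+1)\eta/\rho .\label{eta}
\end{gather}
As $\int\Lambda\eta=0$, for a unit vector $e$ we get
\[
\int(\partial_e\eta)^2/\eta=-\int\eta\,\partial_{ee}\log\eta\le(N+1)\int\eta\rho^{-2}=1 .
\]
By Cauchy--Schwarz and scaling, for every constant $a$,
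\begin{equation}\label{grad}
|\nabla P_zg|^2\le z^{-2}P_z\big((g-a)^2\big).
\end{equation}
We also use $\Lambda g=\frac1{2\sqrt\pi}\int_0^\infty(g-e^{\tau\Delta}g)\,\tau^{-3/2}d\tau$. Since $e^{\tau\Delta}\rho^2=\rho^2+2N\tau$, Jensen's inequality gives $e^{\tau\Delta}\rho^{-\gamma}\ge\rho^{-\gamma}e^{-\gamma N\tau/\rho^2}$ and $e^{\tau\Delta}\rho^\beta\le(\rho^2+2N\tau)^{\beta/2}$. Therefore
\begin{equation}\label{powers}
\Lambda\rho^{-\gamma}\le\sqrt{\gamma N}\,\rho^{-\gamma-1}\quad(\gamma>0),\qquad
-\Lambda\rho^{\beta}\le C\beta\sqrt N\rho^{\beta-1}\quad(0<\beta\le\tfrac12).
\end{equation}
The same formula shows, in any dimension, that
\begin{equation}\label{interp}
0\le g\le H,\quad\Delta g\le\lambda^2H\quad\Longrightarrow\quad-\Lambda g\le C\lambda H,
\end{equation}
because $e^{\tau\Delta}g-g\le H\min(1,\lambda^2\tau)$.

\medskip
\noindent{\bf Solutions.} If $u$ is a solution, so is $Au(Bx,ABt)$ for $A,B>0$. We always take the representative that is weakly continuous in time with values in $L^2$. The energy inequalities assumed in \cite{CV2} hold automatically, as equalities. The proof is the commutator argument of Constantin, E and Titi \cite{CET}.

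\begin{lem}\label{lem.chain}
Let $u$ be a solution.

{\rm(i)} Let $\phi=P_{z(t)}(x-X(t))$, with $X$ and $z>0$ Lipschitz. Let $F$ be of class $C^{1,1}$, or $F(u)=u\log u$ plus an affine function. Then
\begin{equation}\label{chain1}
\frac d{dt}\int\phi F(u)=\int(\phi_t-\bR u\cdot\nabla\phi)F(u)-\big\langle\Lambda u,\phi\,(uF'(u)-F(u))\big\rangle .
\end{equation}

{\rm(ii)} Let $\Psi$ be smooth in $x$ and locally Lipschitz in $(x,t)$, with $\Psi\to+\infty$ as $|x|\to\infty$ uniformly in $t$. Then $w=(u-\Psi)_+$ satisfies
\begin{equation}\label{chain2}
\frac d{dt}\,\frac12\int w^2=\int w\,(\bR u\cdot\nabla\Psi-\Psi_t)-\big\langle\Lambda u,w(\Psi+w/2)\big\rangle .
\end{equation}
In both cases the integral on the left is locally absolutely continuous on $(0,T)$.
\end{lem}

\begin{proof}
The spatial mollification $u_\ve$ satisfies
\[
\partial_tu_\ve=\nabla\cdot(u_\ve\bR u_\ve)+\nabla\cdot\mathbf r_\ve,\qquad \mathbf r_\ve=(u\bR u)_\ve-u_\ve\bR u_\ve ,
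\]
and $\mathbf r_\ve\to0$ in $L^2$. Put $\delta_hu=u(\cdot+h)-u$. Then $\mathbf r_\ve$ is an average of products $\delta_hu\,\delta_{h'}\bR u$ with $|h|,|h'|<\ve$, and $\bR$ is bounded on $L^3$. Hence
\[
\int|\mathbf r_\ve||\nabla u_\ve|\,dx\le\frac{C_N}{\ve^{N+1}}\int_{|h|<\ve}\|\delta_hu\|_3^3\,dh\le C_N\|u\|_\infty\int_{|h|<\ve}\frac{\|\delta_hu\|_2^2}{|h|^{N+1}}\,dh .
\]
By \eqref{class} this tends to $0$ in $L^1_{\rm loc}(0,T)$. Multiply the equation by $\phi F'(u_\ve)$, or by $(u_\ve-\Psi)_+$, integrate by parts using $\nabla\cdot\bR=-\Lambda$, and let $\ve\to0$. In the duality bracket the first factor converges strongly in $L^2_tH^{-1/2}$ and the second weakly in $L^2_tH^{1/2}$. For $u\log u$, approximate by functions with $F_k''=1/\max(u,1/k)$; then $uF_k'-F_k$ is $1$-Lipschitz and converges uniformly.
\end{proof}

\section{Strategy of the proof}\label{sec.strategy}

Put $U(x,z,t)=P_zu(x,t)$ and $\bW(x,z,t)=P_z\bR u(x,t)$, so that $\partial_z\bW=-\nabla_xU$. Given a curve $(X(t),z(t))$ in the upper half-space, let $\phi=P_{z(t)}(\cdot-X(t))$. We define the local mean, variance and entropy by
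\begin{equation}\label{lVE}
\ell=\int\phi\,u,\qquad V=\int\phi\,(u-\ell)^2,\qquad E=\int\phi\,\Big(u\log\frac u\ell-u+\ell\Big).
\end{equation}
Estimate \eqref{holder} will follow from a bound $V\le Cz^{2\alpha}$.

We follow a curve with $\dot X=-\bW$, which cancels the far field at all scales at once. If also $\dot z=-\ell$ and $V/\ell^2$ is below a threshold $e^{-CN}$, then $E$ decays like a fixed power of $z$. This is the first basic lemma. If instead $u$ stays below its local upper bound by $e^{-CN}$ on average, that bound improves by a factor $1-e^{-C'N}$ when the scale is halved. This is the second basic lemma.

The delicate point is to obtain a threshold that is only exponentially small. A constant growing with $N$ in the main estimate would be raised to the power $N$. The next section provides the dimension-free bounds that prevent this.

\section{Two inequalities that are uniform in the dimension}\label{sec.ineq}

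Let $\Var(g)$ denote the variance of $g$ with respect to $\eta\,dx$.

\begin{lem}\label{lem.riesz}
For $g\in H^{1/2}(\ren)$ we have $\Gamma[\bR g]\le97\,\Gamma[g]$ almost everywhere, and
\[
\Var(g)\le\int\eta\,\Gamma[g],\qquad \Var(\bR g)\le97\Var(g).
\]
\end{lem}

\begin{proof}
Let $G(\cdot,z)=P_zg$. We use the classical identity (see \cite[Appendix C]{JMP})
\[
\Gamma[g](x)=2\int_0^\infty\psi(z)^2dz,\qquad\psi(z)^2=P_z\big(|\nabla_{x,z}G(\cdot,z)|^2\big)(x).
\]
It can be checked on pairs of exponentials. The extension $\mathbf G$ of $\bR g$ satisfies $\partial_z\mathbf G=-\nabla_xG$, so $D_x\mathbf G(\cdot,Z)=\int_Z^\infty D_x^2G\,dz$. Apply \eqref{grad} to each $\partial_iG(\cdot,z/2)$ and sum over $i$. In the Hilbert--Schmidt norm,
\[
|D_x^2G(\cdot,z)|^2\le4z^{-2}P_{z/2}|\nabla_xG(\cdot,z/2)|^2 .
\]
For $z\ge Z$ we have $P_{Z+z/2}\le3P_{z/2}$ by \eqref{compare}. Minkowski's inequality then gives
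\[
\big(P_Z|D_x\mathbf G(\cdot,Z)|^2(x)\big)^{1/2}\le\sqrt{12}\int_Z^\infty\psi(z/2)\,\frac{dz}z .
\]
By Hardy's inequality, the integral in $Z$ of the square of the right side is at most $96\int\psi^2$. The term $|\partial_z\mathbf G|^2$ contributes at most $\int\psi^2$. This proves the first claim.

Differentiating $P_{1-s}((P_sg)^2)$ in $s$ gives $\Var(g)=\int_0^1P_{1-s}\Gamma[P_sg](0)\,ds$. The other two claims follow, since $\Gamma[P_sg]\le P_s\Gamma[g]$ and $\bR$ commutes with $P_s$.
\end{proof}

\begin{lem}\label{lem.FK}
Let $0<\theta\le1/8$. Let $S\ge0$ differ from a constant by an $H^{1/2}$ function, and assume that $\int\eta S^2\le\theta^{N+3}N^{-3}$. Then $S_1=(S-\theta/N)_+$ satisfies
\[
J:=N\int\frac{\eta S_1^2}\rho\le4\theta\int\eta\,\Gamma[S]+2\theta\int\eta S^2 .
\]
\end{lem}

\begin{proof}
Let $\zeta=\sqrt\eta$ and $h=\zeta S_1$. By \eqref{powers}, $\Lambda\zeta\le N\zeta/\rho$. Also $2\zeta(x)\zeta(y)\le\eta(x)+\eta(y)$. Therefore
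\begin{align*}
\langle\Lambda h,h\rangle&=\frac12\iint\zeta(x)\zeta(y)(S_1(x)-S_1(y))^2K(x-y)+\int S_1^2\,\zeta\Lambda\zeta\\
&\le\frac12\int\eta\,\Gamma[S]+J .
\end{align*}
Let $\Omega=\{S_1>0,\ \rho\le N/\theta\}$. By Chebyshev's inequality,
\[
\int_\Omega\rho^{-N}\le\frac N{\theta c_N}\int_\Omega\eta\le\frac{N^3}{\theta^3c_N}\int\eta S^2\le\theta^N|\mathbb S^N| .
\]
Lieb's sharp Sobolev inequality \cite{L} states that
\[
\langle\Lambda h,h\rangle\ge\tfrac{N-1}2\,|\mathbb S^N|^{1/N}\|h\|_{2N/(N-1)}^2 .
\]
Together with H\"older's inequality it gives $N\int_\Omega h^2/\rho\le4\theta\langle\Lambda h,h\rangle$. The region $\rho>N/\theta$ contributes at most $\theta\int\eta S^2$ to $J$. Thus
\[
J\le2\theta\int\eta\,\Gamma[S]+4\theta J+\theta\int\eta S^2,
\]
and $4\theta\le1/2$.
\end{proof}

\section{The first basic lemma. Decay of the local entropy}\label{sec.entropy}

From now on $\beta=e^{-C_0N}$. The constant $C_0$ is chosen last, and every condition imposed on $\beta$ will be an upper bound.

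\begin{lem}\label{lem.entropy}
There is an absolute constant $\theta\in(0,1/8]$ such that the following holds with $\delta_1=\theta^{N+3}/(100N^3)$, if $C_0$ is large. Suppose that on some time interval $\ell>0$,
\[
\dot X=-\bW(X,z,t),\quad\dot z=-\ell,\quad V\le\delta_1\ell^2,\quad u\le2\ell\,\rho\Big(\frac{x-X}z\Big)^{\beta}.
\]
Then, for almost every time in that interval,
\[
\frac z\ell\,\dot E\le-E+\frac V{16\,\ell},\qquad|\dot\ell|\le\frac{15NV}z .
\]
\end{lem}

\begin{proof}
By translation and scaling, assume $X=0$ and $z=\ell=1$ at the time considered. Put
\[
f=u-1,\quad\bb=\int\eta\,\bR u,\quad S=(f^2+|\bR u-\bb|^2)^{1/2},\quad D=\int\eta\,\Gamma[u].
\]
Lemma \ref{lem.riesz} gives
\begin{equation}\label{SVD}
V\le D,\qquad\int\eta S^2\le98V,\qquad\int\eta\,\Gamma[S]\le98D .
\end{equation}
At this time $\phi=\eta$ and $\phi_t=\Lambda\eta+\bb\cdot\nabla\eta$.

\smallskip
\noindent$\bullet$ \emph{The mean.} Use \eqref{chain1} with $F(u)=u$. Since $\int u\Lambda\eta=\int(\bR u-\bb)\cdot\nabla\eta$, we get
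\[
\dot\ell=-\int f\,(\bR u-\bb)\cdot\nabla\eta .
\]
By \eqref{eta} and Lemma \ref{lem.riesz}, $|\dot\ell|\le10(N+1)V\le15NV$.

\smallskip
\noindent$\bullet$ \emph{The entropy.} The variation of $\ell$ inside the integrand of $E$ contributes nothing, because $\int\eta f=0$. So we use \eqref{chain1} with $F=u\log u-u+1$, for which $uF'-F=f$. Since $\langle\Lambda u,\eta f\rangle=\frac12\int f^2\Lambda\eta+\frac12D$,
\[
\dot E=\int\big(F-\tfrac12f^2\big)\Lambda\eta-\frac D2-\int F\,(\bR u-\bb)\cdot\nabla\eta .
\]
For $f\ge-1$ we have $0\le F\le f^2$ and $|F-f^2/2|\le|f|^3$. Inserting \eqref{eta},
\begin{equation}\label{Edot}
\dot E\le-E-\frac{D-V}2+3N\int\frac{\eta\,|f|S^2}\rho .
\end{equation}

\noindent$\bullet$ \emph{The cubic term.} We have $|f|\le2\rho^\beta$, and we may assume $\beta\le1/2$ and $(N/\theta)^{2\beta}\le2$. On the set where $S\le2\theta/N$, and on the set where $\rho>(N/\theta)^2$, we have $N|f|/\rho\le2\theta$. Elsewhere $|f|\le4$ and $S\le2S_1$. By \eqref{SVD} and the bound $V\le\delta_1$, Lemma \ref{lem.FK} applies. Hence the last term of \eqref{Edot} is at most
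\[
6\theta\int\eta S^2+48J\le C\theta D .
\]
Fix $\theta$ with $C\theta\le1/16$. Since $D\ge V$, we get $\dot E\le-E+V/16$.
\end{proof}

\section{The second basic lemma. Lowering the supremum}\label{sec.top}

\begin{lem}\label{lem.top}
There is an absolute constant $C_1$ with the following property. Let $0<\delta\le N^{-2}$ and $\beta\le e^{-C_1N}\delta$. Let $u$ be a solution near the time interval $[-1,t_*]$, where $-3/5\le t_*<0$. Let $(X,z)$ be a $C^1$ curve on this interval such that
\[
\dot X=-\bW(X,z,t),\qquad t^2/3\le z(t)\le5,\qquad u\le\max(1,|x-X(t)|)^\beta .
\]
Assume that $d(t):=\int\eta(x-X(t))(1-u)_+\,dx\ge\delta$ for $t\in[-1,-3/5]$. Then
\[
u\le2^{-\beta}\qquad\text{for }|x-X(t)|\le1,\quad-3/5\le t\le t_* .
\]
\end{lem}

\begin{proof}
We use the variable $y=x-X(t)$, and write $\rho=\rho(y)$, $\vp=\rho^{-N-1}$ and $\bb=-\dot X$. Let $\lambda(t)=1+|\log z(t)|$, so that $\int\lambda\,dt\le5$.

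\smallskip
\noindent$\bullet$ \emph{The far field.} By \eqref{moment}, $P_s(u^2)(y)\le2(\rho+s)^{2\beta}$. Applying \eqref{grad} once, and then twice, we find for unit vectors $e$
\[
|\nabla U(y,s)|\le C(\rho+s)^\beta s^{-1},\qquad|\partial_e\nabla U(y,s)|\le C(\rho+s)^\beta s^{-2}.
\]
Since $\partial_s\bW=-\nabla U$, both $|\partial_s\bW|$ and $|\partial_e\bW|$ are at most $C(\rho+s)^\beta/s$. Integrate along the segments joining $(0,z)$, $(0,\rho)$, $(y,\rho)$ and $(y,1)$. This gives
\begin{equation}\label{far}
|\bW(y,1)-\bb|\le C\lambda\rho^{1/2}.
\end{equation}

\noindent$\bullet$ \emph{The barrier.} Let $\Psi=\rho^\beta+\ve(t)-n(t)\vp$, where $\ve(-1)=n(-1)=0$ and
\[
\dot\ve=C_2N\beta\lambda,\qquad\dot n=\tfrac\delta4\,\mathbf 1_{\{t<-3/5\}}-C_2N\lambda n .
\]
The constant $C_2$ is fixed below, before $C_1$. We have $0\le n\le\delta/10$. For $C_1$ large,
\[
\tfrac34\le1-n\le\Psi\le2\rho^\beta,\qquad|\nabla\Psi|\le\beta\rho^{\beta-1}+2Nn\vp/\rho\le\frac1{4\sqrt N}.
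\]
By \eqref{eta} and \eqref{powers}, $-\Lambda\Psi\le C_N$ and $-\Psi\Lambda\Psi\le CN(\beta+n\vp)$.

Write $u=\Psi+w-h$ with $w=(u-\Psi)_+$ and $h=(\Psi-u)_+$. On $\{w>0\}$ put $\mathsf h(y)=\int h(y')K(y-y')\,dy'$. Since $|y-y'|\le\rho(y)\rho(y')$, we have $K(y-y')\ge\vp(y)\eta(y')$. Hence
\begin{equation}\label{gain}
\mathsf h\ge(d-n)\,\vp .
\end{equation}

We now estimate the terms of \eqref{chain2}. For the diffusion we use $\langle\Lambda w,w^2\rangle\ge0$ and $\langle\Lambda w,\Psi w\rangle\ge\frac12\int w^2\Lambda\Psi$, as well as $wh=0$. They give
\[
-\langle\Lambda u,w(\Psi+w/2)\rangle\le C_N\int w^2+\int w\big(-\Psi\Lambda\Psi-\tfrac34\mathsf h\big).
\]
For the drift, write $\bR u=\bW(\cdot,1)+\mathbf Tu$, where $\mathbf T=(1-P_1)\bR=\int_0^1\nabla P_s\,ds$. The kernel $y\,(K(y)-P_1(y))$ of $\mathbf T$ is bounded in modulus by
\[
|y|K(y)\min\Big(1,\frac{N+1}{2|y|^2}\Big)\le\sqrt N\,K(y).
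\]
Thus $|\mathbf Th|\le\sqrt N\,\mathsf h$ on $\{w>0\}$. Also $|\mathbf T\Psi|\le\|\nabla\Psi\|_\infty\le1$ and $\|\mathbf Tw\|_2\le\|w\|_2$. With \eqref{far} we obtain
\[
\int w\,(\bR u-\bb)\cdot\nabla\Psi\le\int w^2+\int w\big(CN\lambda(\beta+n\vp)+\tfrac14\mathsf h\big).
\]
Adding these bounds and using \eqref{gain},
\[
\frac d{dt}\,\frac12\int w^2\le C_N\int w^2+\int w\Big[\dot n\vp-\dot\ve+CN\lambda(\beta+n\vp)-\frac{d-n}2\,\vp\Big].
\]
With $C_2=C+1$ the bracket is nonpositive. Since $w=0$ at $t=-1$, Gronwall's lemma gives $u\le\Psi$.

For $t\ge-3/5$ we have $n\ge\frac\delta{10}e^{-5C_2N}$. So, for $|y|\le1$ and $C_1$ large,
\[
\Psi\le1+\beta+5C_2N\beta-2^{-N}n\le1-\beta\le2^{-\beta}.\qedhere
\]
\end{proof}

\section{Iteration procedure. Proof of Theorem \ref{thm1}}\label{sec.iter}

Let $\delta=c\,10^{-N}\delta_1/N$, with a small absolute constant $c$ fixed below. Then $\delta\ge e^{-CN}$, so we can choose $C_0$ such that $\beta=e^{-C_0N}$ meets the conditions of both basic lemmas.

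By scaling, it is enough to prove \eqref{holder} for $M=1$ at the time $t_0=2$. Let $r_j=2^{-j}$ and $\tau_j=r_j^{1-\beta}$. We claim that for every $x_0\in\ren$ and every integer $J\ge0$,
\begin{equation}\label{campanato}
V(x_0,r_J):=P_{r_J}\big((u-U(x_0,r_J))^2\big)(x_0)\le Cr_J^{2\beta}\qquad\text{at time }t_0 .
\end{equation}

\noindent{\bf The curve.} Translate time so that $t_0=-\tau_J$, and let $r(t)=|t|^{1/(1-\beta)}$. Thus $r(-\tau_j)=r_j$. On $[-1,t_0]$ we solve, backward in time,
\[
\dot X=-\bW(X,z,t),\qquad\dot z=-\max\big(\ell,\tfrac12r(t)^\beta\big),\qquad(X,z)(t_0)=(x_0,r_J),
\]
where $\ell=U(X,z,t)$. For $z\ge r_J$ the right sides are bounded, continuous, and Lipschitz in $(X,z)$, so the curve exists. Since $\dot r=-r^\beta/(1-\beta)$, we have $z(t)\ge r(t)/3$.

Consider the statement
\[
(H_j)\qquad u(x,t)\le\max(r_j,|x-X(t)|)^\beta\quad\text{for }x\in\ren,\ -\tau_j\le t\le t_0 .
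\]
It holds for $j=0$. If $(H_J)$ holds, then \eqref{campanato} follows from \eqref{moment}. So assume $(H_j)$ for some $j<J$. We show that either $(H_{j+1})$ or \eqref{campanato} holds.

Replace $u$ by $r_j^{-\beta}u(r_jx,\tau_jt)$ and rescale the curve accordingly; its equations keep their form. Now $u\le\max(1,|x-X|)^\beta$ on $[-1,t_*]$, where $t_*=-\tau_{J-j}\ge-3/5$. By \eqref{moment}, $|\dot z|\le3$ as long as $z\le5$. Since $z(t_*)\le1$, we conclude that $t^2/3\le z\le5$ on the whole interval. Let $d(t)$ be as in Lemma \ref{lem.top}.

\medskip
\noindent$\bullet$ \emph{Alternative 1: $d\ge\delta$ on $[-1,-3/5]$.} Lemma \ref{lem.top} gives $u\le2^{-\beta}$ for $|x-X|\le1$ and $t\ge-3/5$. For $|x-X|\ge1$ we keep the old bound. Since $\tau_1\le3/5$, this yields $(H_{j+1})$.

\medskip
\noindent$\bullet$ \emph{Alternative 2: $d(s)<\delta$ for some $s\in[-1,-3/5]$.} At time $s$, with $y=x-X$,
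\[
\int\eta\,(u-1)^2\le\delta+\int_{|y|>1}K\,(|y|^\beta-1)^2\le\delta+C\sqrt N\beta^2\le2\delta .
\]
Since $z(s)\in[1/10,5]$, \eqref{compare} gives $\int\phi\,(u-1)^2\le\delta_2:=2\cdot10^N\delta$. Thus
\[
|\ell(s)-1|\le\delta_2^{1/2},\qquad V(s)\le\delta_2,\qquad E(s)\le V(s)/\ell(s)\le2\delta_2 .
\]
The functions $\ell$ and $V$ are continuous, by Lemma \ref{lem.chain}. Consider the maximal interval $[s,s']\subset[s,t_*]$ on which
\begin{equation}\label{boot}
|\ell-1|\le1/4,\qquad V\le\delta_1/2 .
\end{equation}
There $\dot z=-\ell$ and $u\le5^\beta\rho(y/z)^\beta\le2\ell\rho(y/z)^\beta$, so Lemma \ref{lem.entropy} applies.

Where $u\le2$, the integrand of $E$ is at least $\phi\,(u-\ell)^2/4$. Where $u>2$, we have $|y|>2^{1/\beta}$. Hence
\[
V\le4E+z\int_{|y|>2^{1/\beta}}K|y|^{2\beta}\le4E+\beta z .
\]
It follows that $(z/\ell)\dot E\le-E/2+\beta z$. This says that $z^{-1/2}E+2\beta z^{1/2}$ is nonincreasing. Since $\beta\le\delta_2$, we obtain on $[s,s']$
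\[
V\le C\delta_2z^{1/2},\qquad|\ell-\ell(s)|\le15N\int\frac Vz\,dt\le CN\delta_2 .
\]
If the constant $c$ in the definition of $\delta$ is small, these bounds make both inequalities in \eqref{boot} strict. Therefore $s'=t_*$ and $V(t_*)\le z(t_*)^{1/2}$. In the original variables,
\begin{equation}\label{quarter}
V(x_0,r_J)\le r_j^{2\beta}(r_J/r_j)^{1/2}\le r_J^{2\beta}.
\end{equation}
This proves \eqref{campanato}.

\medskip
\noindent{\bf Conclusion.} By \eqref{compare} and \eqref{campanato},
\[
|U(x,r_J)-U(x,r_{J+1})|\le2V(x,r_{J+1})^{1/2}\le Cr_J^\beta .
\]
Summing, $|u-U(\cdot,r_J)|\le Cr_J^\beta/\beta$. By \eqref{grad}, $|\nabla U(\cdot,r_J)|\le Cr_J^{\beta-1}$. Taking $r_J$ comparable to $|x-y|$ gives \eqref{holder} with $\alpha=\beta$.

The transform $\bR$ is bounded for the $C^\alpha$ seminorm. Splitting its integral at the radii $Mt$ and $(\|u(t)\|_1/M)^{1/N}$ also gives
\begin{equation}\label{Rbound}
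\|\bR u(t)\|_\infty\le C_NM\log\Big(2+\frac{(\|u(t)\|_1/M)^{1/N}}{Mt}\Big).
\end{equation}
So $u\bR u$ is bounded in $C^\alpha(\ren)$ for $t\ge\tau$. Consequently $\partial_tU=\nabla\cdot P_z(u\bR u)=O(z^{\alpha-1})$ and $u-U=O(z^\alpha)$. The choice $z=|t-t'|$ gives the H\"older estimate in time. \qed

\section{Filling a hole. Proof of Theorem \ref{thm2}}\label{sec.hole}

Let $u_0=\mathbf 1_{\{1<|x|<R\}}$. By \cite{CV1} there is a global solution in the class \eqref{class} with this datum, with $0\le u\le1$ and constant mass. The approximation used there can be made invariant under rotations, so we may take $u$ radial. (One can also use the minimizing movements of \cite{LMS}, whose steps are unique.) By Theorem \ref{thm1}, $u$ and $\bR u$ are locally H\"older continuous for $t>0$. Throughout this section $N$ is large.

\subsection{The equation for the averages}

Let $m(r,t)$ be the average of $u(\cdot,t)$ over $B_r$. It is continuous for $r>0$, $t\ge0$, and locally $C^{1,\alpha}$ for $r,t>0$. Let $\cA$ be the operator $-(-\Delta)^{1/2}$ on radial functions in dimension $N+2$.

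We have $Nu=\nabla\cdot(xm)$, and $xm$ is a gradient field. Hence $N\bR u=-\Lambda(xm)=x\,\cA m$, by Bochner's relation \cite[Ch.~IV]{SW}. Integrating \eqref{eq} over $B_r$ gives
\begin{equation}\label{meq}
m_t=u\,g,\qquad u=m+\frac rN\,m_r,\qquad g=\cA m,\qquad\frac{r|g|}N=|\bR u| .
\end{equation}
Adding a multiple of $r^{-N}$ to $m$ does not change the expression for $u$.

We can write
\[
\cA f(r)={\rm p.v.}\int_0^\infty(f(s)-f(r))\,\cK(r,s)\,ds,\qquad\cK>0 .
\]
The kernel $\cK(r,s)$ increases in $r$ for $r<s$, because it is a spherical mean of the subharmonic function $|x-y|^{-N-3}$. By homogeneity and symmetry of that mean, it decreases in $r$ for $r>s$. We shall also use the classical formula
\[
\cA\,r^{-k}=-\gamma_k\,r^{-k-1},\qquad\gamma_k=2\,\frac{\Gamma(\frac{k+1}2)\,\Gamma(\frac{N+2-k}2)}{\Gamma(\frac k2)\,\Gamma(\frac{N+1-k}2)}\qquad(-1<k<N+1).
\]
It gives $\gamma_N>0$, $|\gamma_{-1/2}|\le2\sqrt N$, and $\gamma_k\ge\frac12\sqrt{kN}$ for $2\le k\le N/2$.

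\begin{lem}\label{lem.mono}
Given $R_1$ and $T_1$, if $R$ is large then
\[
m(r_1,t)\le2m(r_2,t)\qquad\text{for }0<r_1\le r_2\le R_1,\quad0\le t\le T_1 .
\]
\end{lem}

\begin{proof}
Let
\[
v=e^{-\int_0^t\sigma}\,(1+r^2/R^2)^{-N},\qquad\sigma(t)=\frac{B_N}R\log\Big(2+\frac Rt\Big),
\]
with $B_N$ large depending on $N$. For large $R$ we have $v\ge1/2$ when $r\le R_1$ and $t\le T_1$. So it suffices to prove, for each $\delta>0$, that
\[
m(r_1,t)-\delta r_1^{-N}<m(r_2,t)/v(r_2,t)\qquad(0<r_1\le r_2,\ t\le T_1).
\]
This holds at $t=0$. Indeed, $m(\cdot,0)$ is nondecreasing on $(0,R]$, and $m/v\ge1$ beyond $R$. It can fail only in a compact set of radii, since $m\le1$ and $r^Nm$ is nondecreasing in $r$.

Suppose that equality first occurs at a time $t>0$, and call $H\in(0,1]$ the common value. Necessarily $r_1<r_2$. The functions $f_1=m-\delta r^{-N}-H$ and $f_2=m-Hv$ satisfy
\[
f_1\le f_2,\quad f_1\le0\text{ on }(0,r_2],\quad f_2\ge0\text{ on }[r_1,\infty),\quad f_1(r_1)=f_2(r_2)=0 .
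\]
The monotonicity of $\cK$ gives $f_1(s)\cK(r_1,s)\le f_2(s)\cK(r_2,s)$ on each of the intervals $s<r_1$, $r_1<s<r_2$ and $s>r_2$. So $\cA f_1(r_1)\le\cA f_2(r_2)$. Since $\gamma_N>0$,
\[
g(r_1)\le g(r_2)+\|\cA v\|_\infty\le g(r_2)+C_N/R .
\]
As $f_1'(r_1)=f_2'(r_2)=0$, we have $u(r_1)=H$ and $u(r_2)=H(v+r_2v_r/N)$. By \eqref{meq}, the time derivative of $m(r_1)-m(r_2)/v(r_2)$ is therefore
\[
H\Big[g(r_1)-g(r_2)-\frac{v_r}v\,\frac{r_2\,g(r_2)}N-\sigma\Big]\le H\Big[\frac{C_N}R+\frac NR\|\bR u\|_\infty-\sigma\Big].
\]
By \eqref{Rbound} this is negative for $B_N$ large. That is impossible at a first contact.
\end{proof}

\subsection{Two barriers with a common scale}

We use absolute constants $C_3$ (large) and $\vartheta$ (small), chosen in this order, and then take $N$ large. Put
\[
k=\vartheta N,\qquad\ve=N^22^{-k},\qquad L=16^N,\qquad\psi(\xi)=1-\xi^{-k}-(\xi/L)^{1/2}.
\]
Fix $R\ge2L$ so that Lemma \ref{lem.mono} holds with $R_1=2L$ and $T_1=1+4/(C_3\vartheta)$.

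The amplitude $A(t)$ and the scale $b(t)$ of the barriers are driven by the solution itself. Starting from $A=1$ and $b=2$, we solve
\begin{equation}\label{ode}
\frac{\dot A}A=G-\frac{\ve A}b,\qquad-\frac{\dot b}b=\frac GN+\omega,
\end{equation}
where
\[
G=\int_b^\infty(m(s,t)-2A)_+\,\cK(b/2,s)\,ds,\qquad\omega=C_3\,\frac{m(b,t)+\vartheta A}b .
\]
The right sides are continuous, so Peano's theorem applies. Whenever $m(b,t)$ reaches $4A$, we double $A$ and restart. Thus $m(b,t)\le4A$ at all times.

\begin{lem}\label{lem.trap}
As long as $b>0$ and $t\le T_1$,
\[
{\rm(I)}\quad m\ge A\psi(r/b)\ \text{ for }r>0,\qquad\quad{\rm(II)}\quad m\le A(4r/b)^N\ \text{ for }r\le b/2 .
\]
\end{lem}

\begin{proof}
Both bounds hold at $t=0$. Note that $\psi(\xi)>0$ only if $1<\xi<L$. A doubling obviously preserves (II). It preserves (I) because, when $m(b)=4A$, Lemma \ref{lem.mono} gives $m\ge2A$ on $[b,Lb]$. So we work between two doublings. We relax each bound by $\delta r^{-N}$ and show that there is no first contact; then we let $\delta\to0$.

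\smallskip
\noindent$\bullet$ \emph{The upper barrier.} Let $\overline m=A(4r/b)^N$, and suppose that $m-\delta r^{-N}$ first touches $\overline m$ at some $r\le b/2$. Put $H=2m(b)+\vartheta A\le9A$. By Lemma \ref{lem.mono}, $m\le H$ on $(0,b]$. Since $\overline m>H$ on $[b/2,\infty)$, we have $r<b/2$ and $\overline m(r)<H$. With $Q=\min(\overline m,H)$,
\[
m(s)-\delta s^{-N}\le Q(s)+\mathbf 1_{\{s>b\}}\big(2A+(m(s)-2A)_+\big)\qquad(s>0),
\]
with equality at $s=r$.

The function $Q$ reaches the value $H$ at a radius $r_*\ge b/8$. In dimension $N+2$ it satisfies $\Delta Q\le2N^2H/r_*^2$ in distributions. So \eqref{interp} gives $\cA Q(r)\le CNH/b$. Also $\int_b^\infty\cK(r,s)\,ds\le C\sqrt N/b$, and $\cK(r,s)\le\cK(b/2,s)$ for $s>b$. Hence, for $N\ge\vartheta^{-2}$,
\[
g(r)\le G+C_4N\,\frac{m(b)+\vartheta A}b ,
\]
with $C_4$ independent of $C_3$ and $\vartheta$. At the contact point $u=2\overline m$. Thus
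\[
\partial_t(m-\overline m)=\overline m\,\Big(2g-2G+\frac{\ve A}b-N\omega\Big)<0,
\]
if we take $C_3=2C_4+1$ and $\ve<N\vartheta$. This is a contradiction.

\smallskip
\noindent$\bullet$ \emph{The lower barrier.} Suppose that $m+\delta r^{-N}$ first touches $A\psi(r/b)$ at $r=\xi b$. Then $1<\xi<L$ and $m(r)<A\psi<A$. By Lemma \ref{lem.mono}, $m\le2A$ on $(0,r]$ and $m(b)\le2A\psi$.

The difference $m+\delta s^{-N}-A\psi(s/b)$ vanishes at $s=r$. It dominates $(m-2A)_+$, which is supported in $s\ge r$. Hence
\[
g(r)\ge G+\frac Ab\,\cA\psi(\xi).
\]
At the contact point $u=A\chi$, where $\chi=\psi+\xi\psi'/N$; in particular $\chi\ge0$. By \eqref{meq} and \eqref{ode}, the terms containing $G$ cancel, and
\begin{equation}\label{contact}
0\ge\frac b{A^2}\,\partial_t\big(m-A\psi(r/b)\big)\ge\chi\,\cA\psi+\ve\psi-\omega'\xi\psi' ,
\end{equation}
where $\omega'=\omega b/A$ satisfies $C_3\vartheta\le\omega'\le C_3(2\psi+\vartheta)$.

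Write $p=\xi^{-k}$ and $q=(\xi/L)^{1/2}$. Then
\begin{gather*}
\psi+p+q=1,\qquad\xi\psi'=kp-\frac q2,\qquad\chi=\psi+\vartheta p-\frac q{2N},\\
\cA\psi\ge\frac{\sqrt\vartheta N}{2\xi}\,p-2\sqrt N\,4^{-N}.
\end{gather*}

If $\xi\le2$, then $p\ge2^{-N}$ and $q\le2\cdot4^{-N}$. For large $N$ we get $\cA\psi\ge\sqrt\vartheta Np/8$ and $\chi\ge(\psi+\vartheta)/2$. The right side of \eqref{contact} is then at least
\[
Np\,(\psi+\vartheta)\big(\sqrt\vartheta/16-2C_3\vartheta\big).
\]
We fix $\vartheta$ so small that this is positive.

If $\xi>2$, then $p\le2^{-k}$ and $0\le\chi\le1$. For large $N$ we have $\ve\le C_3\vartheta/2$, so $\ve\psi+\omega'q/2\ge\ve(1-p)\ge\ve/2$. The right side of \eqref{contact} is then at least
\[
\tfrac12N^22^{-k}-3C_3N2^{-k}-2\sqrt N\,4^{-N}>0 .
\]
Both cases contradict \eqref{contact}.
\end{proof}

\subsection{End of the proof}

Let $\ve'=\ve/(C_3\vartheta)$. For large $N$ we have $\ve'\le\gamma:=e^{-c_0N}\le1/2$, with an absolute $c_0>0$. By \eqref{ode}, $-\dot b\ge C_3\vartheta A$ and $\dot A/A\ge\ve'\dot b/b$. So $Ab^{-\ve'}$ is nondecreasing, and
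\[
A\ge(b/2)^{\ve'},\qquad-\dot b\ge C_3\vartheta\,(b/2)^{1/2}.
\]
By (I), $1\ge m(2b)\ge A/2$. Each restart doubles $Ab^{-\ve'}$, so there are only finitely many restarts while $b$ stays away from zero. The construction therefore continues until a time $T_*>0$ at which $b\to0$, and $T_*\le4/(C_3\vartheta)<T_1$.

For $0<t<T_*$, (II) and the continuity of $u$ give $u(0,t)=0$. With $r(t)=2b(t)$, (I) gives
\[
\sup_{B_{r(t)}}u(\cdot,t)\ge m(2b,t)\ge\tfrac12(b/2)^{\gamma}\ge\tfrac14\,r(t)^{\gamma}.
\]
This proves Theorem \ref{thm2}. \qed

\section{Comments}

\noindent{\bf The positivity set.} The small exponent is needed only where $u$ vanishes. In the normalization of Section \ref{sec.iter}, suppose that $u(x_0,t_0)\ge\mu>0$. Then $(H_j)$ forces $r_j^\beta\ge\mu$. By \eqref{quarter}, or by $(H_J)$, we get
\[
V(x_0,r_J)\le C\mu^{2-1/(2\beta)}r_J^{1/2}.
\]
So, in every dimension, $u(\cdot,t)$ is locally $C^{1/4}$ in its positivity set.

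\medskip
\noindent{\bf Integrable data.} The solutions of \cite{CSV} satisfy
\[
\|u(t)\|_\infty\le C_N\,t^{-N/(N+1)}\|u_0\|_1^{1/(N+1)}.
\]
Applying Theorem \ref{thm1} from time $t/2$ bounds their H\"older norm in terms of $N$, $t$ and the mass alone.

\medskip
\noindent{\bf What remains open.} The constants $c_0$ and $C_0$ produced by our proofs are far apart. We do not know the value of $\alpha_N$ for any $N\ge2$, nor whether $\alpha_N^{1/N}$ converges. The proof of Theorem \ref{thm1} uses the semigroup property of the Poisson kernel, and it does not cover $s\neq1/2$.

\end{document}
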